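# The Johnson–Nédélec coupling is not always stable, and the constant 1/4 is sharp

Claude

*Autonomous unpublished manuscript*

**Abstract.** The one-equation coupling of finite and boundary elements is known to be stable on Lipschitz domains when the interior diffusion coefficient $a$ is at least $1/4$. Whether a restriction on $a$ is needed for stability, rather than merely for ellipticity, has remained open. We show that it is needed, even for the standard lowest-order elements, and that $1/4$ is optimal. On every polygon, for all small $a$, the standard Galerkin matrix is singular along a quasi-uniform sequence of meshes. We also determine, for each Lipschitz domain, the exact threshold for asymptotic stability of all conforming discretizations.

## 1. The problem and the results

Let $\Omega\subset\mathbb R^d$, $d=2,3$, be a bounded Lipschitz domain with connected boundary $\Gamma$ and exterior $\Omega^+$. Consider the transmission problem for $-a\Delta$ in $\Omega$ and $-\Delta$ in $\Omega^+$, with constant $a>0$. Let $S$ be the single-layer potential and $V,K,K'$ the usual boundary operators, with $K1=-\frac12$. The Johnson–Nédélec coupling [7] is the Galerkin method for

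$$
B\big((u,\phi),(v,\psi)\big)=a\int_\Omega\nabla u\cdot\nabla v-\langle\phi,v\rangle+\langle\psi,(\tfrac12-K)u+V\phi\rangle
$$

on $H^1(\Omega)\times H^{-1/2}(\Gamma)$. The continuous problem is well posed for every $a>0$.

A *pair* $(X,Y)$ consists of finite-dimensional subspaces of $H^1(\Omega)$ and $H^{-1/2}(\Gamma)$, both containing the constants. The *standard pair* of a triangulation consists of the continuous piecewise linear functions and the piecewise constants on the induced boundary mesh. A pair is *singular* if its Galerkin matrix is singular. A sequence of pairs is *stable* if its discrete inf-sup constants have a positive lower limit.

### Previous results

- Johnson and Nédélec [7] proved asymptotic stability when $K$ is compact, which excludes corners.
- Sayas [11] treated Lipschitz domains for $a=1$, and Steinbach [12] treated $a>1/4$. Aurada et al. [1] extended this to nonlinear problems and arbitrary meshes.
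- Of and Steinbach [8], in a paper titled *Is the one-equation coupling of finite and boundary element methods always stable?*, obtained the condition $a>c_K/4$. Here $c_K\in[\frac12,1)$ is the contraction constant of $\frac12+K$. Their condition is sharp for ellipticity.
- Ferrari [4] optimized the ellipticity condition over weighted sums of the two equations. The conditions of [1, 4] are still the ones quoted in 2026 [15].

Loss of ellipticity does not imply loss of stability, and the restriction has been described as a theoretical constraint [3]. To my knowledge, no singular or unstable discretization was known for any $a>0$.

### New results

**Theorem 1.** The standard pair is nonsingular for every polygon and every triangulation if and only if $a\ge1/4$. For each $a<1/4$ it is singular for some octagon divided into six triangles.

Mesh refinement does not remove the failure.

**Theorem 2.** Let $\Omega$ be a polygon with an interior angle $\omega\ne\pi$, and let $a_0(\omega)>0$ be the number defined in (7). For every $a<a_0(\omega)$ there is a shape-regular, quasi-uniform sequence of triangulations of $\Omega$, with mesh size tending to zero, whose standard pairs are all singular. Moreover, $a_0(\omega)>0.15$ for $\omega$ close to $2\pi$.

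The mesh constants in Theorem 2 depend on $a$ and $\Omega$ and may be large. Instability also occurs on ordinary bisection meshes.

**Theorem 3.** Let $\Omega$ be a right isosceles triangle. Form $\mathcal T_j$ by $j$ uniform bisections through hypotenuses, followed by $j$ bisections of the element at one acute corner. There is $a_1>0$ such that the standard pairs of $(\mathcal T_j)$ are unstable for every $a<a_1$.

Section 5 proves this for a class of self-similar meshes at any corner.

Finally, let $\sigma_-\le\sigma_+$ be the extreme points of the essential spectrum of $\frac12+K'$ on $H^{-1/2}(\Gamma)$, and put

$$
a_*(\Omega)=\frac{(\sqrt{\sigma_+}-\sqrt{\sigma_-})^2}{4\,(1-\sqrt{\sigma_-\sigma_+})}.
$$

Call a sequence of pairs *approximating* if the best-approximation error of every $(u,\phi)$ tends to zero.

**Theorem 4.** Let $d=2$ or $3$. Every approximating sequence is stable if and only if $a>a_*(\Omega)$. If $a<a_*(\Omega)$, there is a nested approximating sequence of singular pairs.

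For a polygon with angles $\omega_i$, one has $\sigma_\pm=\frac12(1\pm\max_i|1-\omega_i/\pi|)$ by [9]. For a square, $a_*=(2-\sqrt3)/(8-2\sqrt3)\approx0.059$.

All four theorems also hold for the Bielak–MacCamy coupling in the form used in [1], whose matrix is the transpose. For standard pairs on a fixed polygon, we locate the asymptotic threshold between $\max_i a_0(\omega_i)$ and $a_*(\Omega)$ but do not determine it.

### Method

We use the key idea of Gatica, Hsiao, Meddahi and Sayas [5, Lemmas 4.3 and 5.1], which goes back to [6, 11]. It writes the noncompact double-layer term as a volume integral over one side of $\Gamma$ and compares it with the full-space energy of a layer potential. We keep this as an exact projection formula, (3) below, and construct meshes on which the resulting form is negative. The two-mesh argument of [5, Lemma 6.1] is the model for our control of the remaining unknowns.

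## 2. The projection formula

Let $\mathcal H$ be the space of mean-zero elements of $H^{-1/2}(\Gamma)$, with inner product $(\phi,\psi)=\langle\phi,V\psi\rangle$ and norm $|\cdot|$. For $\psi\in\mathcal H$ and any compactly supported $H^1$ extension $\tilde u$ of $u$, Green's formula gives

$$
\langle\psi,u\rangle=\int_{\mathbb R^d}\nabla S\psi\cdot\nabla\tilde u,\qquad
\langle\psi,(\tfrac12-K)u\rangle=\int_{\Omega^+}\nabla S\psi\cdot\nabla\tilde u. \tag{1}
$$

Put $F=\frac12+K'$ and $T=I-F$ on $\mathcal H$. Then $(F\phi,\psi)$ and $(T\phi,\psi)$ are the integrals of $\nabla S\phi\cdot\nabla S\psi$ over $\Omega$ and $\Omega^+$, respectively. Both operators are self-adjoint, with spectrum in $(0,1)$ [13].

Define $\eta_u\in\mathcal H$ by $(\eta_u,\psi)=\langle\psi,u\rangle$ for all $\psi\in\mathcal H$. Up to a constant, $S\eta_u$ is the harmonic extension of $u|_\Gamma$. Hence $(F\eta_u,\eta_u)\le\|\nabla u\|^2$, where the norm is that of $L^2(\Omega)$.

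For a pair $(X,Y)$, let $P$ be the orthogonal projection of $\mathcal H$ onto $Y_0=Y\cap\mathcal H$. On $X/\mathbb R$, normed by $\|\nabla u\|$, define

$$
A(u,v)=a\int_\Omega\nabla u\cdot\nabla v+N(u,v),
$$

$$
N(u,v)=(PT\eta_u,\eta_v)=(T\eta_u,\eta_v)-\big((I-P)T\eta_u,(I-P)\eta_v\big). \tag{2}
$$

Let $\mathbf P$ be the orthogonal projection of $L^2(\mathbb R^d)^d$ onto $\nabla SY_0$. Since $\psi\mapsto\nabla S\psi$ is an isometry, (1) gives

$$
N(u,v)=\int_{\mathbb R^d}\mathbf P\big(1_{\Omega^+}\nabla\tilde u\big)\cdot\nabla\tilde v. \tag{3}
$$

**Lemma 5.** A pair is singular if and only if $A$ is singular on $X/\mathbb R$. A sequence of pairs is stable if and only if the inf-sup constants of $A$ have a positive lower limit.

*Proof.* Split off the constant parts of $u$ and $\phi$. The test $v=1$ determines the mean of $\phi$. Since $(\frac12-K)1=1$, the constant part of $u$ occurs only in the equation tested with $\psi=1$. The system is therefore block triangular, with two fixed nonzero scalar blocks and a middle block on $X/\mathbb R\times Y_0$. There the second equation has left side $(\phi+T\eta_u,\psi)$, so the Schur complement is $A$. All blocks are bounded independently of the pair. ∎

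With $\eta=\eta_u$ we recover the known bound

$$
N(u,u)=|PT\eta|^2+(PT\eta,F\eta)\ge-\tfrac14|F\eta|^2\ge-\tfrac14\|F\|\,\|\nabla u\|^2 .
$$

As $\|F\|<1$, every pair is nonsingular when $a\ge1/4$.

We will use determinant signs. The sign of the determinant of a real bilinear form does not depend on the basis. It is positive for a coercive form and is unchanged by perturbations smaller than the inf-sup constant.

In two dimensions $A$ is invariant under dilation. Our examples can therefore be scaled to meet the customary condition $\operatorname{diam}\Omega<1$.

## 3. Proof of Theorem 1

Fix $a<1/4$. For $p\in[a,\frac12]$, $0<\delta<a$ and large $L$, let $\Omega$ be the octagon with consecutive vertices

$$
\begin{aligned}
&z_1=(-2L,0),&&z_2=(0,-1/L),&&z_3=(1,0),&&z_4=(p,1),\\
&z_5=(-\delta,0),&&z_6=(-L,\tfrac14),&&z_7=(0,\delta/p),&&z_8=(p,1+\delta).
\end{aligned}
$$

Divide it into the triangles $345$, $235$, $125$, $156$, $168$, $678$. The first has area $(1+\delta)/2$. The others have areas of exact order $L^{-1},1,L,L,L$, respectively. No edge is vertical.

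The counterexample will be the flattened octagon $\Omega_\varepsilon=\{(x,\varepsilon y):(x,y)\in\Omega\}$. Write $f^\varepsilon(x,y)=f(x,y/\varepsilon)$.

### Step 1: the limit $\varepsilon\to0$

Describe $\psi\in Y_0$ by its mass $c_e$ per unit of $x$ on each boundary edge $e$. Let $M(x)$ be the sum of the $c_e$ over the edges meeting the vertical line through $x$. Split $Y_0=Y'\oplus Y''$, independently of $\varepsilon$, where $Y'=\{M=0\}$.

For $\psi\in Y'$ we have $\psi=-\partial_yD^\varepsilon$. Here $D$ is the compactly supported step function obtained by summing $c_e$ over the edges above a point. Thus $\nabla S\psi$ is the orthogonal projection of $(0,D^\varepsilon)$ onto gradient fields. With the unitary Fourier transform,

$$
\varepsilon^{-1}\|\nabla S\psi-(0,D^\varepsilon)\|_{L^2}^2
=\int\frac{\varepsilon^2\xi_1^2}{\varepsilon^2\xi_1^2+\xi_2^2}\,|\hat D(\xi)|^2\,d\xi\longrightarrow0 .
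$$

For $0\ne\psi\in Y''$, the field $\nabla S\psi$ converges strongly in $L^2$ to the nonzero field generated by $M(x)\,dx$ on the $x$-axis. This follows by dominated convergence in the logarithmic energy.

For a finite element function $v$ on $\Omega$, take a compactly supported Lipschitz extension $\tilde v$. Then

$$
\varepsilon^{1/2}\nabla(\tilde v^\varepsilon)=\varepsilon^{-1/2}\big(0,(\tilde v_y)^\varepsilon\big)+o(1)\quad\text{in }L^2.
$$

These fields, and the fields $\varepsilon^{-1/2}(0,D^\varepsilon)$, are bounded and converge weakly to zero. They are therefore asymptotically orthogonal to every strongly convergent field.

Let $X_1$ be the finite element functions on $\Omega$ that vanish at $z_1$ and $z_5$. On $\Omega_\varepsilon$, the space $X/\mathbb R$ is spanned by the function $x$ and the functions $\varepsilon^{1/2}v^\varepsilon$, $v\in X_1$. Extend $x$ using a cutoff independent of $\varepsilon$.

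By (3), the matrix of $A$ converges to a block diagonal matrix. The scalar block belonging to $x$ is positive, because some $\psi\in Y''$ has $\langle\psi,x\rangle=\int xM\ne0$. The block on $X_1$ is

$$
\hat A(u,v)=a\int_\Omega u_yv_y+\int_{\mathbb R^2}\hat P\big(1_{\Omega^+}\tilde u_y\big)\,\tilde v_y,
$$

where $\hat P$ is the $L^2$ projection onto the space of the functions $D$.

### Step 2: the range of $\hat P$

Identify vertices with equal abscissae. This turns $\Gamma$ into a connected graph with eight edges and six vertices. Orient its edges from left to right. The condition $M=0$ says that $(c_e)$ is a circulation, so $\dim Y'=3$.

Let $E$ be the polygon $45678$, which lies in $\Omega^+$, and let $\Sigma$ be the polygon $23487$. Every nonvertical side of either polygon is an edge of $\Gamma$. Hence the range of $\hat P$ is spanned by $1_\Omega,1_E,1_\Sigma$.

From now on, constants may depend on $a$ and $\delta$ but not on $L$. Both $|\Omega|$ and $|E|$ have exact order $L$. An orthogonal basis of the range is therefore

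$$
1_\Omega,\qquad1_E,\qquad\chi=1_\Sigma-\alpha1_\Omega-\alpha'1_E,
$$

with $\alpha,\alpha'=O(1/L)$ and $\|\chi\|_{L^2}^2=|\Sigma|+O(1/L)$. Consequently

$$
\hat A(u,v)=a\int_\Omega u_yv_y+\frac{e(u)e(v)}{|E|}+\frac{f(u)g(v)}{\|\chi\|_{L^2}^2}, \tag{4}
$$

where

$$
e(u)=\int_E\tilde u_y,\qquad f(u)=\int_{\Sigma\cap E}\tilde u_y-\alpha'e(u),\qquad g(v)=\int\chi\,\tilde v_y .
$$

### Step 3: the sign of $\det\hat A$

Since no edge is vertical, $\int_\Omega u_yv_y$ is an inner product on $X_1$. Let $w$ be the hat function at $z_4$. It equals $y$ on triangle $345$ and vanishes elsewhere.

Let $v$ be a unit vector orthogonal to $w$, so that $v_y=0$ on $345$. The area estimates give $yv_y=O(L^{-1/2})$ on all six triangles. On each triangle, $v-yv_y$ is an affine function of $x$ alone.

Starting from $v(z_1)=v(z_5)=0$, we recover the other nodal values by interpolation or extrapolation in $x$ with bounded coefficients:

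- at $z_2$ and $z_6$ from $z_1,z_5$;
- at $z_8$ from $z_1,z_6$, and then at $z_7$ from $z_6,z_8$;
- at $z_3$ from $z_5,z_2$, and then at $z_4$ from $z_5,z_3$.

All nodal values are thus $O(L^{-1/2})$. Integration in $y$ gives $e(v)=O(L^{1/2})$ and $f(v),g(v)=O(L^{-1/2})$.

For $w$ we have $e(w)=O(1)$ and

$$
f(w)=-\int_0^p\frac{x+\delta}{p+\delta}\,dx+O(1/L),\qquad g(w)=\frac{1-p}2+O(1/L).
$$

So, up to $O(L^{-1/2})$, the form (4) is block diagonal on $\mathbb Rw\oplus w^\perp$, with second block symmetric and at least $a$. Since $|\Sigma|\to\frac12$ in the following limit,

$$
\lim_{\delta\to0}\lim_{L\to\infty}\hat A(w,w)=\frac{a-p(1-p)}2 .
$$

This is positive at $p=a$ and negative at $p=\frac12$. Choose $\delta$ small, then $L$ large, then $\varepsilon$ small. On $\Omega_\varepsilon$, the determinant of $A$ then has opposite signs at these two values of $p$. It is continuous in $p$, so it vanishes in between. Lemma 5 completes the proof. ∎

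## 4. A staggered mesh at a corner

Fix $\omega\in(0,2\pi)\setminus\{\pi\}$ and $\ell>0$. In the complex plane put

$$
W=\{0<\arg z<\omega\},\qquad G(z)=e^{-\ell}e^{i\omega}\bar z,\qquad p_n=G^n(1)\quad(n\in\mathbb Z).
$$

The nodes $p_n$ lie alternately on the two sides of $W$, and $|p_n|=e^{-n\ell}$. Let $\zeta_n$ be the boundary hat function at $p_n$. Let $\mu_n$ be the uniform probability measure on the cell $[p_{n+1},p_{n-1}]$.

Let $\mathbf P_\infty$ be the orthogonal projection onto the closure $\mathbf Y_\infty$ of the fields $\nabla S\phi$, where $\phi$ is a finite combination of the $\mu_n$ with total mass zero. For functions of finite Dirichlet energy on $W$, define $N_\infty$ by (3), with $W$ and $\mathbf P_\infty$ in place of $\Omega$ and $\mathbf P$. Use the extension obtained by reflecting and rescaling the angular variable. Put

$$
A_\infty(u,v)=a\int_W\nabla u\cdot\nabla v+N_\infty(u,v).
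$$

These forms are bounded and $G$-invariant. By (1), any finite-energy extension of the trace of $v$ gives the same value of $N_\infty(u,v)$. If $u$ has bounded support, so does any compactly supported extension of the trace of $u$.

**Lemma 6.** Suppose that polygons $\Omega_j$ agree with $W$ on discs about $0$ whose radii tend to infinity. Suppose also that their boundary meshes agree with $\{p_n\}$ on annuli exhausting $\mathbb R^2\setminus\{0\}$. Then the projections for piecewise constants satisfy $\mathbf P_j\to\mathbf P_\infty$ strongly.

*Proof.* By density, $\mathbf P_jg\to g$ for $g\in\mathbf Y_\infty$. Let $g\perp\mathbf Y_\infty$, and let $\nabla\Psi$ be a weak limit point of $\mathbf P_jg$.

Then $\nabla\Psi\perp\mathbf Y_\infty$, so all the averages $\mu_n(\Psi)$ are equal. Normalize them to zero. Poincaré's inequality on annuli gives $\int\Psi^2/r^2\le C\int|\nabla\Psi|^2$. Away from $0$ we also have $-\Delta\Psi=\sum\alpha_n\mu_n$ for some numbers $\alpha_n$.

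Take radial cutoffs $\chi_k$ that equal $1$ on $1/k\le r\le k$, are supported in $1/(2k)\le r\le2k$, and satisfy $|\nabla\chi_k|\le C/r$. Then

$$
\int\nabla\Psi\cdot\nabla(\chi_k\Psi)=\sum_n\alpha_n\,\mu_n(\chi_k\Psi).
$$

The left side tends to $\int|\nabla\Psi|^2$. On the right, only the boundedly many cells meeting $\operatorname{supp}\nabla\chi_k$ contribute. By scaling, each term is bounded by a constant times the energy of $\Psi$ on an annulus of fixed modulus around its cell. The right side therefore tends to zero.

Hence $\nabla\Psi=0$, and $\|\mathbf P_jg\|^2=\int\mathbf P_jg\cdot g\to0$. ∎

### The symbol

For $0<|\theta|<\pi$ and $j\in\mathbb Z$, put

$$
\xi_j=\frac{\theta+j\pi}{\ell},\qquad c_j=\frac1{1+\xi_j^2},\qquad
s_j=\begin{cases}\xi_j\tanh(\omega\xi_j/2),&j\text{ even},\\ \xi_j\coth(\omega\xi_j/2),&j\text{ odd}.\end{cases}
$$

Define $s_j'$ in the same way with $2\pi-\omega$ in place of $\omega$. Then

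$$
t_j:=\frac{s_j'}{s_j+s_j'}=\frac{1+(-1)^j\kappa(\xi_j)}2,\qquad\kappa(\xi)=\frac{\sinh((\pi-\omega)\xi)}{\sinh\pi\xi}.
$$

Set

$$
M_1=\sum_j\frac{c_j}{\xi_j},\quad M_2=\sum_j\frac{c_jt_j}{\xi_j},\quad M_3=\sum_j\frac{c_j}{s_j+s_j'},\quad M_4=\sum_j\frac{c_js_j}{\xi_j^2},
$$

$$
\gamma=\frac{\sinh^2\ell+\sin^2\theta}{2\ell\sinh^2\ell},\qquad
\mathfrak n=4\gamma\sin^2\theta\,\frac{M_1M_2}{M_3},\qquad
\mathfrak s=4\gamma\sin^2\theta\,M_4 .
$$

The functions $\mathfrak n$ and $\mathfrak s$ are real, even, bounded and continuous. Write $\oint$ for $\frac1{2\pi}\int_{-\pi}^{\pi}d\theta$.

**Lemma 7.** Let $u,v$ have bounded support, with traces given by finite sums $\sum u_n\zeta_n$ and $\sum v_n\zeta_n$. Put $U_u(\theta)=\sum u_ne^{-in\theta}$. Then

$$
N_\infty(u,v)=\oint\mathfrak n\,U_u\overline{U_v}. \tag{5}
$$

The harmonic extension to $W$ of the trace of $u$ has energy $\oint\mathfrak s\,|U_u|^2$.

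*Proof.* Use the coordinate $x=-\log r$ and measure densities per unit of $x$. Split boundary data into their even and odd parts with respect to the bisector. Separation of variables shows that the interior Dirichlet-to-Neumann map has Fourier multiplier $\xi\tanh(\omega\xi/2)$ on even data and $\xi\coth(\omega\xi/2)$ on odd data. Denote it by $s$, and denote its exterior counterpart by $s'$. Then $V$ has multiplier $1/(s+s')$, and $\frac12-K$ has multiplier $s'/(s+s')$.

The profiles of $\mu_0$ and $\zeta_0$ satisfy

$$
\mu(x)=\frac{e^{-x}1_{[-\ell,\ell]}(x)}{2\sinh\ell},\qquad\zeta'=\mu(\cdot+\ell)-\mu(\cdot-\ell).
$$

With $\hat\mu(\xi)=\int\mu\,e^{-i\xi x}dx$, it follows that $|\hat\mu(\xi_j)|^2=2\ell\gamma c_j$ and $\hat\zeta(\xi)=2\sin(\ell\xi)\hat\mu(\xi)/\xi$.

Let $\phi=\sum\phi_n\mu_n$ and $\Phi=\sum\phi_ne^{-in\theta}$, with $\Phi(0)=0$. Parametrize frequencies by $\xi_j$, with $j$ even for even parts and $j$ odd for odd parts. The transforms of the normalized parts of $\phi$ and $u$ are

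$$
\frac{(-1)^j}{\sqrt2}\,\hat\mu(\xi_j)\,\Phi(\theta)\qquad\text{and}\qquad
\frac{(-1)^j}{\sqrt2}\,\hat\mu(\xi_j)\,\frac{2\sin\theta}{\xi_j}\,U_u(\theta).
$$

Here we used that $\mu_n$ and $\zeta_n$ lie on opposite sides of $W$. Plancherel's theorem gives the energy formula, together with

$$
\begin{aligned}
\langle\phi,V\phi\rangle&=\oint\gamma M_3|\Phi|^2,\\
\langle\phi,u\rangle&=\oint2\gamma\sin\theta\,M_1\,U_u\bar\Phi,\\
\langle\phi,(\tfrac12-K)u\rangle&=\oint2\gamma\sin\theta\,M_2\,U_u\bar\Phi.
\end{aligned}\tag{6}
$$

The function $|1-e^{i\theta}|^2M_3$ is bounded above and away from zero. Hence trigonometric polynomials vanishing at $0$ are dense in $L^2(\gamma M_3\,d\theta)$. The two linear functionals in (6) therefore have Riesz representatives $2\sin\theta\,M_iU_u/M_3$, $i=1,2$. Taking the inner product of the second, for $u$, with the first, for $v$, gives (5). ∎

Define

$$
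\lambda=-\frac{\mathfrak n}{\mathfrak s}=-\frac{M_1M_2}{M_3M_4},\qquad a_0(\omega)=\sup_{\ell>0,\ 0<\theta<\pi}\lambda. \tag{7}
$$

**Lemma 8.** For every $\ell$, the symbol $\mathfrak n$ changes sign at $\theta=\pi/2$. In particular $a_0(\omega)>0$. Also, $\liminf_{\omega\to2\pi}a_0(\omega)>0.15$.

*Proof.* We have $\mu_k(\zeta_n)=\frac12$ if $|k-n|=1$, and zero otherwise. Comparison with (6) gives $2\gamma\sin\theta\,M_1=\cos\theta$, so $M_1$ changes sign at $\pi/2$. At this point, pairing $j$ with $-1-j$ gives

$$
M_2=\sum_{j\ge0}(-1)^j\frac{\kappa(\xi_j)}{\xi_j(1+\xi_j^2)}.
$$

The function $\kappa$ has constant sign, and $|\kappa|$ decreases on $(0,\infty)$. This alternating sum is therefore nonzero.

For the last claim, take $\theta=3\pi/7$, let $\omega\to2\pi$, and then let $\ell\to0$. In the first limit, $s_j'\to0$ for even $j$ and $s_j'\to\infty$ for odd $j$. With $x_j=3+7j$, dominated convergence gives

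$$
\lambda\longrightarrow
\frac{\big(\sum_jx_j^{-3}\big)\big(-\sum_{j\text{ odd}}x_j^{-3}\big)}{\big(\sum_{j\text{ even}}|x_j|^{-3}\big)\big(\sum_j|x_j|^{-3}\big)}
>\frac{0.0216\cdot0.0147}{0.0382\cdot0.0552}>0.15 .
$$

The four bounds follow by summing the terms with $|x_j|\le60$ and applying the integral test to the tails. ∎

### Symmetry

Call a triangulation $\mathcal T$ of $\overline W\setminus\{0\}$ *self-similar* if it is $G$-invariant, has finitely many triangles modulo $G$, and has exactly the boundary nodes $p_n$. One example joins each $p_n$ to the three bisector points $e^{-k\ell}e^{i\omega/2}$ with $|k-n|\le1$.

Let $X_{\mathcal T}$ be the space of finite-energy piecewise linear functions on $\mathcal T$, modulo constants. Their energy is equivalent to the sum of squared differences along edges. Finitely supported functions are dense: first truncate the nodal values, then multiply them by cutoffs linear in $\log r$ over increasingly long ranges.

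Since $\mathfrak n$ is real, (5) shows that $N_\infty$ is symmetric on $X_{\mathcal T}$. Interpolation on $\mathcal T$ preserves traces that are linear on each cell. We obtain:

**(S)** The form $A_\infty$ is symmetric on Lipschitz functions of bounded support whose traces are linear on each cell.

## 5. Proof of Theorem 3

**Proposition 9.** For each self-similar $\mathcal T$ there is $a_{\mathcal T}>0$ with the following property. Let $\mathcal T_j$ be triangulations of a polygon with a corner of angle $\omega$ at $0$. Suppose that suitable dilates of $\mathcal T_j$ agree with $\mathcal T$ on annuli exhausting $\mathbb R^2\setminus\{0\}$. Then their standard pairs are unstable for every $a<a_{\mathcal T}$.

*Proof.* Take Fourier series along the finitely many $G$-orbits of nodes. The Dirichlet form becomes $\oint\hat v^*\mathbf S(\theta)\hat u$, with $\mathbf S$ continuous and Hermitian. For $\theta\ne0$ it is positive definite, since a quasi-periodic function with zero gradient vanishes. Let the coordinate vector $\mathbf e$ select the boundary orbit. By (5),

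$$
A_\infty(u,v)=\oint\hat v^*\big(a\mathbf S+\mathfrak n\,\mathbf e\mathbf e^*\big)\hat u .
$$

Put $\lambda_{\mathcal T}=-\mathfrak n\,\mathbf e^*\mathbf S^{-1}\mathbf e$ and $a_{\mathcal T}=\sup_{(0,\pi)}\lambda_{\mathcal T}$. By Lemma 8, $a_{\mathcal T}>0$ and $\lambda_{\mathcal T}(\pi/2)=0$. Each $a<a_{\mathcal T}$ therefore equals $\lambda_{\mathcal T}(\theta_0)$ for some $\theta_0\in(0,\pi)$.

Let $I$ be a short interval about $\theta_0$, and take $\hat u=1_{I\cup-I}\mathbf S^{-1}\mathbf e$. This defines a real function, and

$$
(a\mathbf S+\mathfrak n\,\mathbf e\mathbf e^*)\hat u=(a-\lambda_{\mathcal T})\mathbf S\hat u.
$$

Shrinking $I$ and using density, we find for each $\varepsilon>0$ a finitely supported $u\ne0$ with

$$
|A_\infty(u,v)|\le\varepsilon\|\nabla u\|\,\|\nabla v\|\qquad\text{for all }v\in X_{\mathcal T}. \tag{8}
$$

Suppose that the reduced forms $A_j$ had inf-sup constants at least $c>0$ for large $j$, and take $\varepsilon<c$. After dilation, $u$ belongs to the $j$th finite element space for large $j$. There are then discrete $v_j$ with $\|\nabla v_j\|=1$ and $A_j(u,v_j)\ge c\|\nabla u\|$.

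By dilation invariance, the $v_j$ have extensions with uniformly bounded energy. Pass to a weak limit of their gradients. Its restriction to $W$ is $\nabla v$, with $v\in X_{\mathcal T}$ and $\|\nabla v\|\le1$. Formula (3) and Lemma 6 give $A_\infty(u,v)\ge c\|\nabla u\|$, contradicting (8). ∎

For Theorem 3, take $\omega=\pi/4$, $\ell=\frac12\log2$, and $\Omega$ the triangle $(0,p_0,p_1)$. Bisecting the corner element $(0,p_n,p_{n+1})$ through its hypotenuse produces $(0,p_{n+1},p_{n+2})$ and $(p_n,p_{n+1},p_{n+2})$. The bisected edge lies on $\Gamma$, so the mesh remains conforming. The triangles $(p_n,p_{n+1},p_{n+2})$ form a self-similar triangulation, and $\mathcal T_j$ contains $j$ consecutive ones. Proposition 9 applies. ∎

## 6. Proof of Theorem 2

Place the corner at $0$, so that $\Omega$ agrees with $W$ nearby. Fix $a<a_0(\omega)$. We first construct local meshes across which $\det A_\infty$ changes sign. We then insert them into meshes of $\Omega$.

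### Step 1: a negative direction

Choose $\ell$ so that $a\mathfrak s+\mathfrak n<0$ on an interval. There is a trigonometric polynomial $U$ with real coefficients and $\oint(a\mathfrak s+\mathfrak n)|U|^2<0$. Cut off the corresponding harmonic extension at large $|\log r|$. By Lemma 7, this gives a function $u_*$ with compact support in $\overline W\setminus\{0\}$, trace a finite combination of the $\zeta_n$, and

$$
A_\infty(u_*,u_*)<0 .
$$

### Step 2: a local change of sign

Let $q=\rho e^{i\omega/2}$, and let $D$ be the quadrilateral formed by the triangles $(0,p_0,q)$ and $(0,q,p_1)$. Call $[p_0,q]\cup[q,p_1]$ its *rim*. For a triangulation $\mathcal D$ of $D$, let $Z(\mathcal D)$ consist of the piecewise linear functions vanishing on the rim, extended by zero.

Form $\mathcal D_0$ by joining $q$ to $0,p_0,\dots,p_k$. Its triangles have height $\rho\sin(\omega/2)$ over their bases on $\partial W$. With primes denoting tangential derivatives, every $z\in Z(\mathcal D_0)$ satisfies

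$$
|N_\infty(z,z)|\le C\|z'\|_{L^2(\partial W)}^2\le\frac{2C}{\rho\sin(\omega/2)}\|\nabla z\|^2 .
$$

The constant $C$ is independent of $k$ and $\rho$, because the trace is supported in the unit disc. Fix $\rho$ so large that $A_\infty$ is positive definite on $Z(\mathcal D_0)$ for every $k$.

Using a power of $G$, move the support of $u_*$ into $\overline D$, away from the rim. Fix $k\ge3$ so large that some $z_0\in Z(\mathcal D_0)$ has the same trace as $u_*$. By density there is $b\in C_c^\infty(D)$ with $A_\infty(z_0+b,z_0+b)<0$.

A *split* inserts a node on an interior edge and joins it to the two opposite vertices. It enlarges $Z$ by one dimension and leaves the boundary mesh unchanged. By (S), $A_\infty$ is symmetric on all spaces obtained by splits.

Finitely many splits suffice to approximate $b$ arbitrarily well in $H^1$, as follows.

1. Split the third edge of any triangle having two edges on $\partial D$.
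2. In each triangle with a boundary edge, split another edge very close to its common endpoint with the boundary edge. Now no triangle meeting $\operatorname{supp}b$ has a boundary edge.
3. Among the triangles meeting $\operatorname{supp}b$ and their descendants, repeatedly bisect a longest edge.

Longest-edge bisection keeps all angles at least half the initial minimum [10]. By an area count, the diameters in the third step tend to zero. Thus the interpolants of $b$ converge in $H^1$.

We obtain a finite chain of splits $\mathcal D_0,\mathcal D_1,\dots$ such that $A_\infty$ takes a negative value on the last space.

Consider one split, at relative position $\tau\in(0,1)$ on an edge. The new hat function has zero trace. Its Dirichlet product with an old function is, up to sign, half the edge length times the jump of that function's normal derivative. This product is independent of $\tau$. The energy of the new hat is a positive combination of $1/\tau$ and $1/(1-\tau)$. Hence, if the old determinant is nonzero, the split multiplies it by

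$$
\frac{C_1}{\tau}+\frac{C_2}{1-\tau}-C_3,\qquad C_1,C_2>0. \tag{9}
$$

This factor has at most two zeros. Perturb the splitting ratios successively, by small amounts, so that all determinants are nonzero and the last form still takes a negative value.

At the first split that destroys positive definiteness, symmetry implies that (9) is negative. For small $\tau$ it is positive. We have thus found triangulations $\mathcal D(\tau)$, with $\tau$ in a compact interval $J\subset(0,1)$, such that

$$
\det A_\infty|_{Z(\mathcal D(\tau))}\ \text{ has opposite nonzero signs at the endpoints of }J. \tag{10}
$$

### Step 3: the global meshes

Take coarse triangulations of $\Omega$, indexed by a sequence $H\to0$, with the following properties:

- All heights are at least $H$, and all diameters are at most $CH$.
- No triangle has two edges on $\Gamma$.
- Exactly two triangles meet at $0$, and they share an edge $[0,Q]$ on the bisector.

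Repeatedly dividing a suitable initial mesh into four similar triangles gives such a sequence.

Let $\Lambda$ be large, and put $h=H/\Lambda$ and $R=H/\Lambda^2$. Below, $C$ is independent of $H$, $\Lambda$ and $\tau\in J$. Modify the coarse mesh in three stages.

**(a)** Insert the boundary nodes $Rp_n$ with $\Lambda^{-1}\le|p_n|\le\Lambda$. Divide each boundary segment longer than $h$ into pieces of length between $h/2$ and $h$.

**(b)** In each coarse boundary triangle, join the opposite vertex to the new boundary nodes, omitting the nodes $Rp_n$ with $n\ge2$. Join $Rq$ to $Rp_0$ and $Rp_1$, and fill $RD$ with $R\mathcal D(\tau)$.

**(c)** The nodes $Rp_n$ with $n>k$ lie on the two boundary edges of $R\mathcal D(\tau)$ adjacent to $0$. In each of the two corresponding triangles, insert a point at height $R\delta$ above a point of that edge which is not a node. Join it to all nodes on the edge and to the opposite vertex.

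The result is a conforming triangulation. Let $u$ be a finite element function on it, and let $u_1$ be its interpolant on $R\mathcal D(\tau)$. We can choose $\delta=\delta(\Lambda)$ so that, in coordinates scaled by $1/R$,

$$
\|(u-u_1)'\|_{L^2(\partial D)}\le\Lambda^{-1}\|\nabla u\|. \tag{11}
$$

Indeed, put one of the edges in (c) on the horizontal axis, with nodes $x_i$, and let $(x_*,\delta)$ be the inserted point. Let $l_i$ be the affine function agreeing with $u$ on $[x_{i-1},x_i]$. The energy in the triangle above this segment is at least

$$
\frac{x_i-x_{i-1}}{2\delta}\,|u(x_*,\delta)-l_i(x_*)|^2 .
$$

Since $l_i(x_i)=l_{i+1}(x_i)$ and $x_i\ne x_*$, consecutive slopes differ by at most $C(\Lambda)\sqrt\delta\,\|\nabla u\|$. This proves (11) for small $\delta$.

For fixed $\Lambda$, every triangle has diameter at most $CH$ and area at least $c(\Lambda)H^2$, uniformly in $\tau\in J$. The family is therefore shape-regular and quasi-uniform.

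### Step 4: the remaining unknowns

Let $Z\subset X/\mathbb R$ be the scaled copy of $Z(\mathcal D(\tau))$, and let $Z^\perp$ be its orthogonal complement for the Dirichlet inner product. We claim that

$$
\|u'\|_{L^2(\Gamma)}\le CH^{-1/2}\|\nabla u\|\qquad(u\in Z^\perp). \tag{12}
$$

Normalize $\|\nabla u\|=1$ and $u(Rq)=0$. Outside $RD$, every boundary segment is the base of a triangle of height at least $H$. This gives the required bound there.

For $i=0,1$, the triangle $(Rp_i,Rq,Q)$ has area at least $cRH$. Hence $|u(Rp_i)|\le C(R/H)^{1/2}=C/\Lambda$. In scaled coordinates we can therefore write $u_1=z+r$ on $D$, where $z\in Z(\mathcal D(\tau))$ and all nodal values of $r$ are $O(1/\Lambda)$.

Integration by parts on the two triangles in (c), together with (11), gives

$$
\Big|\int_D\nabla(u-u_1)\cdot\nabla z\Big|\le C\Lambda^{-1}\|\nabla z\| .
$$

Since $u\perp z$, it follows that $\|\nabla z\|\le C/\Lambda$. Finite-dimensional norm equivalence and (11) now give $\|u'\|_{L^2(\partial D)}\le C/\Lambda$. Scaling back multiplies this bound by $R^{-1/2}$, which proves (12).

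We use two standard facts. First, $V$ maps mean-zero $L^2(\Gamma)$ isomorphically onto $H^1(\Gamma)/\mathbb R$, and $K'$ is bounded on $L^2(\Gamma)$ [14]. Second, piecewise constants of mesh size at most $h$ satisfy $|(I-P)\psi|\le Ch^{1/2}\|\psi\|_{L^2}$ for mean-zero $\psi$. For $u\in Z^\perp$, (12) therefore gives

$$
\|\eta_u\|_{L^2}+\|T\eta_u\|_{L^2}\le CH^{-1/2}\|\nabla u\|,
$$

$$
|(I-P)\eta_u|+|(I-P)T\eta_u|\le C\Lambda^{-1/2}\|\nabla u\| .
$$

By (2), whenever at least one argument lies in $Z^\perp$, the form $N$ differs by $O(\Lambda^{-1/2})$ from the symmetric nonnegative form $(T\eta_u,\eta_v)$. For $u\in Z^\perp$ and $z\in Z$, we also have

$$
|(T\eta_u,\eta_z)|=|\langle T\eta_u,z\rangle|\le CH^{-1/2}R^{1/2}\|\nabla u\|\,\|\nabla z\|=C\Lambda^{-1}\|\nabla u\|\,\|\nabla z\| .
$$

Finally, on $Z\times Z$ the form $A$ converges to $A_\infty$ as $\Lambda\to\infty$, by Lemma 6. The convergence is uniform in $H$, because the lemma applies to any sequence $(H_j,\Lambda_j)$ with $\Lambda_j\to\infty$.

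Thus $A$ is uniformly close to a block diagonal form. One block is $A_\infty|_{Z(\mathcal D(\tau))}$, and the other is symmetric and at least $a$. Fix $\Lambda$ sufficiently large. By (10), for every $H$ the determinant of $A$ has opposite signs at the endpoints of $J$. It therefore vanishes at some $\tau(H)\in J$. Lemmas 5 and 8 complete the proof. ∎

## 7. Proof of Theorem 4

Put $g=\sqrt{\sigma_-\sigma_+}$ and $\beta=1/(1-g)$. Then $\beta T-I=\beta(g-F)$, so

$$
\frac1{4\beta}|(\beta T-I)\eta|^2=\big(m(F)F\eta,\eta\big),\qquad m(\sigma)=\frac{\beta(g-\sigma)^2}{4\sigma}. \tag{13}
$$

We have $m(\sigma_\pm)=a_*$ and $m\le a_*$ on $[\sigma_-,\sigma_+]$.

Optimizing such a weight $\beta$ is the idea of [4]. Building bad Galerkin spaces from weakly null sequences is classical; see [2] for second-kind integral equations. Here the spaces must also be products.

### Sufficiency

Let $\Pi$ be the spectral projection of $F$ for $[\sigma_--\varepsilon,\sigma_++\varepsilon]$. The operator $I-\Pi$ has finite rank. Along an approximating sequence $P_j\to I$ strongly, so $\|(I-P_j)(I-\Pi)\|\to0$.

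Put $\xi=\Pi\eta_u$. Formula (2) and the inequality $(x,y)\le|\beta x+y|^2/(4\beta)$ give

$$
\begin{aligned}
N_j(u,u)&\ge(T\xi,\xi)-\frac1{4\beta}|(\beta T+I)\xi|^2-o(1)\|\nabla u\|^2\\
&=-\frac1{4\beta}|(\beta T-I)\xi|^2-o(1)\|\nabla u\|^2\\
&\ge-\big(a_*+O(\varepsilon)+o(1)\big)\|\nabla u\|^2,
\end{aligned}
$$

uniformly in $u\in H^1(\Omega)$. For $a>a_*$, the forms $A_j$ are therefore eventually uniformly coercive. The same argument covers any bounded matrix coefficient whose ellipticity constant exceeds $a_*$.

### Necessity

Let $0<a\le a_*$, so that $\sigma_-<\sigma_+$. Start from any pair $(X,Y)$, and enlarge $Y$ to contain $\eta_u$ and $T\eta_u$ for all $u\in X$.

By Weyl's criterion, there are orthonormal vectors $e_\pm\perp Y_0$ with $|(F-\sigma_\pm)e_\pm|\le\varepsilon$. For unit vectors $\eta,y$ in their span, set

$$
w=S\eta|_\Omega,\qquad X'=X+\mathbb Rw,\qquad Y'=Y+\mathbb Ry .
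$$

For $u\in X$, the vectors $\eta_u,T\eta_u,F\eta_u$ lie in $Y_0$ and are orthogonal to $\eta_w=\eta$. Hence $w$ is orthogonal to $X$ in energy, and for the new pair

$$
A(u,w)=A(w,u)=0,\qquad A(w,w)=a(F\eta,\eta)+(T\eta,y)(y,\eta). \tag{14}
$$

The last expression is positive when $y\perp\eta$.

Let $T_0$ act on the plane of $e_\pm$ by $T_0e_\pm=(1-\sigma_\pm)e_\pm$. Since $\beta(1-\sigma_+)<1<\beta(1-\sigma_-)$, we can choose $\eta$ with $\beta|T_0\eta|=1$. Then $r=(\beta T_0-I)\eta$ is nonzero and orthogonal to $(\beta T_0+I)\eta$. For $y=r/|r|$ this gives

$$
(T_0\eta,y)(y,\eta)=-\frac{|r|^2}{4\beta}.
$$

By (13) and (14),

$$
A(w,w)=(a-a_*)\|\nabla w\|^2+O(\varepsilon),
$$

where $\|\nabla w\|^2=(F\eta,\eta)$ is bounded away from zero.

If $a<a_*$, this value is negative for small $\varepsilon$. Rotating $y$ then gives $A(w,w)=0$, and $(X',Y')$ is singular by (14). If $a=a_*$, the inf-sup constant of $A$ for $(X',Y')$ is $O(\varepsilon)$.

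Alternate this construction, with $\varepsilon\to0$, with the addition of successive elements of dense sequences in $H^1(\Omega)$ and $H^{-1/2}(\Gamma)$. The resulting pairs are nested, approximating and unstable. They are all singular when $a<a_*$. ∎
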